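\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FG}{\mathcal{F}}
\newcommand{\cyc}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large On the cohomology of $Out(F_n)$ at odd primes}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Glover and Henn described the mod-$p$ cohomology of $Out(F_{2(p-1)})$ above the virtual cohomological dimension. For $p=3$ we remove the restriction on the dimension. We compute $H^*(Out(F_4);\Z[\frac12])$ and the ring $H^*(Out(F_4);\FF_3)$ completely, and we show that this ring is detected on finite subgroups. For general $n$ we extend their recursive description to a finite complex built from automorphism groups of free groups of smaller rank. If $p>3$ and $r$ is the $p$-rank of $Out(F_n)$, this complex resolves $H^*(Out(F_n);\FF_p)$, which has Krull dimension $r$, up to an error of Krull dimension at most $[r/2]$. The bound is attained for every $n>2(p-1)$.
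\end{abstract}

\section{Introduction. Background and statement of results}

Throughout, $p$ is an odd prime and $F_n$ is the free group of rank $n$. The group $Out(F_n)$ has virtual cohomological dimension $2n-3$ \cite{CV} and $p$-rank $r=[\frac{n}{p-1}]$. Its rational cohomology has been computed for $n\leq 8$ (see \cite{O,GVW}), and its stable cohomology is known \cite{Ga}. Calculations which include the torsion in all dimensions seem to end with Brady's work on $n=3$ \cite{Br}. In high dimensions the case $r=1$ is treated in \cite{GMV,GM,Ch}; see also \cite{AP}. For $n=2(p-1)$, the first case with $r=2$, Glover and Henn \cite{GH} described the mod-$p$ cohomology above dimension $2n-3$, explicitly for $p=3$ and recursively for $p>3$. The corresponding automorphism group was studied by Jensen \cite{J1}. We extend the explicit result of \cite{GH} to all dimensions, and we determine how far the recursive one extends to all $n$.

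We begin with $p=3$ and $n=4$, in the notation of \cite{GH}. Let $R_m$ be the rose with $m$ leaves and $\Theta_m$ the graph with two vertices joined by $m+1$ edges. Let $\Theta_2^{1,1}$ be $\Theta_2$ with a loop at each vertex. The automorphism groups of $R_4$, $\Theta_2^{1,1}$, $\Theta_2\vee\Theta_2$ and $K_{3,3}$ give subgroups
$$
G_R\cong\Z/2\wr\Sigma_4,\qquad G_{1,1}\cong\Sigma_3\times D_8,\qquad G_2\cong G_K\cong\Sigma_3\wr\Z/2
$$
of $Out(F_4)$. Collapsing the three edges at one vertex of $K_{3,3}$ yields $\Theta_2\vee\Theta_2$, and the stabilizer $H\cong\Sigma_3\times\Z/2$ of that vertex becomes a subgroup of both $G_K$ and $G_2$. So there is a homomorphism
$$
\Pi:=G_R*G_{1,1}*(G_2*_HG_K)\longrightarrow Out(F_4).
$$
By \cite[Theorem 1.1]{GH} it induces an isomorphism in mod-$3$ cohomology above dimension $5$.

Let $C_R\subset G_R$ and $C_{1,1}\subset G_{1,1}$ be subgroups of order $3$, and let $C_{0,2}\subset G_2$ be the group of rotations of one copy of $\Theta_2$. Automorphisms of $\Z/3$ act trivially on $H^3(\Z/3;\FF_3)$, so we may identify the third cohomology groups of all groups of order $3$.

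\begin{theorem}\label{main1}
The map $H^i(Out(F_4);\FF_3)\to H^i(\Pi;\FF_3)$ is an isomorphism for every $i\neq3$. For $i=3$ it is injective, and its image is the plane in $H^3(\Pi;\FF_3)\cong\FF_3^3$ defined by
$$
x|_{C_R}+x|_{C_{1,1}}+x|_{C_{0,2}}=0 .
$$
In particular $H^*(Out(F_4);\FF_3)$ is detected on $G_R$, $G_{1,1}$, $G_2$ and $G_K$.
\end{theorem}

The ring $H^*(\Pi;\FF_3)$ is given explicitly in \cite[Corollary 1.2 and Proposition 3.3]{GH}, so the theorem determines the ring $H^*(Out(F_4);\FF_3)$. Its Poincar\'e series is
\begin{equation}\label{series}
\frac{2(1+t^3)}{1-t^4}+\frac{(1+t^3)(1+2t^7+t^8)}{(1-t^4)(1-t^8)}-2-t^3
=1+2t^3+3t^4+5t^7+\cdots .
\end{equation}
Our method also covers the other odd primes.

\begin{corollary}\label{integral}
$$
H^i(Out(F_4);\Z[\tfrac12])\cong
\begin{cases}
\Z[\frac12] & i=0,\\
\Z[\frac12]\oplus(\Z/3)^2 & i=4,\\
(\Z/3)^{k+3}\oplus\Z/5 & i=4k,\ k\geq2\text{ even},\\
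(\Z/3)^{k+2} & i=4k,\ k\geq3\text{ odd},\\
(\Z/3)^{2[(k-1)/2]} & i=4k-1,\ k\geq1,\\
0&\text{otherwise.}
\end{cases}
$$
\end{corollary}

The calculation in \cite{GH} concerns the $3$-singular locus of the spine of outer space. Two further ingredients are needed for the whole spine. We show that its quotient by $Out(F_4)$ has the $\Z[\frac12]$-homology of $S^4$. We then show that the resulting $4$-dimensional class is hit by a connecting homomorphism from the singular locus. This comes from a symmetry of order $3$ of the torus which carries the first Morita class \cite{CoV,CHKV}. Differentials of this kind were used by Jensen \cite{J2} to find torsion in the cohomology of such quotients.

\bigskip
We turn to general $n$, and assume that $n\geq2(p-1)$ and $(p,n)\neq(3,4)$. Put
$$
d=[r/2]\ \text{ if }p>3,\qquad d=[n/3]\ \text{ if }p=3 .
$$
A \emph{diagram} $D$ is a finite connected graph with $k\geq1$ edges, together with integer weights $g(v)\geq0$ at its vertices such that
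$$
n=k(p-1)+b_1(D)+\sum_v g(v).
$$
Loops and multiple edges are allowed. We write $s(v)$ for the valency of $v$. The group $Aut(D)$ consists of the automorphisms which preserve the weights; they may reverse edges.

Replace each edge of $D$ by $p$ parallel edges and attach $R_{g(v)}$ at each vertex $v$. This gives a graph $\Gamma_D$ of rank $n$. Rotating the $k$ families of parallel edges independently defines, up to conjugacy, a subgroup $E_D\cong(\Z/p)^k$ of $Out(F_n)$ with $k$ distinguished factors. The conjugates of the groups $E_D$ with $k=1$ will be called \emph{$\Theta$-subgroups}. Let $N_\Sigma$ be the normalizer of $\Z/p$ in $\Sigma_p$, and let $A_{g,s}=F_g^{s-1}\rtimes Aut(F_g)$, the group called $\Gamma_{g,s}$ in \cite{CHKV}. Normalizers $N(-)$ and centralizers $C(-)$ are taken in $Out(F_n)$.

\begin{proposition}\label{groups}
a) Every set of $k$ pairwise commuting $\Theta$-subgroups is conjugate to the set of factors of $E_D$, for a diagram $D$ with $k$ edges which is unique up to isomorphism.

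b) $N(E_D)\cong\big(N_\Sigma^{\,k}\times\prod_vA_{g(v),s(v)}\big)\rtimes Aut(D)$.

c) If $E\subset Out(F_n)$ is an elementary abelian $p$-subgroup of rank greater than $d$, then the centre of $C(E)$ contains a $\Theta$-subgroup.
\end{proposition}

Let $S_k$ be the set of $k$-tuples $(B_1,\dots,B_k)$ of pairwise commuting $\Theta$-subgroups, with repetitions allowed. Let $\CC^k$ consist of the families of classes
$$
u(B_1,\dots,B_k)\in H^*(N(B_1)\cap\dots\cap N(B_k);\FF_p)
$$
which are compatible with conjugation and alternating in the $B_i$. Alternating sums of restriction maps give a complex
$$
\CC:\qquad 0\to H^*(Out(F_n);\FF_p)=\CC^0\xrightarrow{\ \delta\ }\CC^1\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }\CC^r\to0 .
$$
The groups $N_\Sigma$ and $\Sigma_p$ have the same mod-$p$ cohomology, and the automorphisms of $D$ which map each edge to itself form a $2$-group. So parts (a) and (b) give, for $k\geq1$,
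\begin{equation}\label{terms}
\CC^k\cong\prod_{D}\Big(H^*(\Sigma_p;\FF_p)^{\otimes k}\otimes\bigotimes_vH^*(A_{g(v),s(v)};\FF_p)\otimes \mathrm{sgn}_D\Big)^{Aut(D)} .
\end{equation}
Here $D$ runs through the diagrams with $k$ edges, and $\mathrm{sgn}_D$ is the sign of the permutation of the edges. Only free groups of rank at most $n-k(p-1)$ occur.

By the Krull dimension of a finitely generated graded module we mean the order of the pole at $t=1$ of its Poincar\'e series $P$. For $H^*(Out(F_n);\FF_p)$ it equals $r$ \cite{Q}.

\begin{theorem}\label{main2}
Let $n\geq2(p-1)$ and $(p,n)\neq(3,4)$.

a) All cohomology modules of the complex $\CC$ have Krull dimension at most $d$. In particular
$$
P\big(H^*(Out(F_n);\FF_p)\big)-\sum_{k=1}^r(-1)^{k-1}P(\CC^k)
$$
has a pole of order at most $d$ at $t=1$.

b) If $p>3$ and $n>2(p-1)$, then the cohomology of $\CC$ at $\CC^d$ has Krull dimension exactly $d=[r/2]$.
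\end{theorem}

For $p>3$ and $n=2(p-1)$, the term $\CC^1$ is the product of the cohomologies of the groups $N_R$ and $N_{s,p-1-s}$ of \cite{GH}, and Theorem 1.4 of that paper amounts to the exactness of $\CC$ above dimension $2n-3$. Part (a) says that for every larger $n$ the same recursion gives the upper half of the polar part of the Poincar\'e series. Part (b) says that for no larger $n$ is the complex exact in all high dimensions.

A general theorem of Henn \cite{He} describes high dimensional cohomology as a limit over the centralizers of all non-trivial elementary abelian $p$-subgroups. Theorem \ref{main2} is modelled on this idea, but it involves only the groups listed in Proposition \ref{groups}(b). We obtain nothing at the prime $2$, and Theorem \ref{main2} does not determine individual cohomology groups.

Section 2 deals with the quotient of the spine in rank $4$. Theorem \ref{main1} and Corollary \ref{integral} are deduced in Section 3. Sections 4 and 5 prove Proposition \ref{groups}, and Section 6 proves Theorem \ref{main2}.

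\section{The quotient of the spine of outer space in the rank $4$ case}

A graph is admissible if it is connected, has no separating edge and has all valencies at least $3$. The spine $X_n$ of outer space is a contractible complex of dimension $2n-3$ whose vertices are the marked admissible graphs of rank $n$. The group $Out(F_n)$ acts on it with finite stabilizers and compact quotient \cite{CV}. Let $Q=X_4/Out(F_4)$.

\begin{proposition}\label{sphere}
$H_*(Q;\Z[\frac12])\cong H_*(S^4;\Z[\frac12])$.
\end{proposition}

The rational homology of $Q$ is that of $Out(F_4)$, which is $\QQ$ in dimensions $0$ and $4$ and zero otherwise \cite{O}. Thus $\chi(Q)=2$. It therefore suffices to show that $H_i(Q;\FF_p)=0$ for $i=1,2,3,5$ and every odd $p$.

\subsection{The cubical chain complex}

Let $J_\Gamma$ be the group of permutations of the vertices of $\Gamma$ induced by $Aut(\Gamma)$.

\begin{lemma}\label{six}
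Let $\Gamma$ be admissible of rank $4$. Then $J_\Gamma$ is a $2$-group unless $\Gamma$ is one of the following six exceptional graphs: the triangle with a loop at each vertex, the triangle with all edges doubled, the tetrahedron with a loop, the hexagon with alternate edges doubled, the triangular prism, and $K_{3,3}$.

For these graphs $J_\Gamma$ is $\Sigma_3$, $\Sigma_3\times\Z/2$ or $\Sigma_3\wr\Z/2$. An automorphism of order $3$ moves every edge which is not a loop. A non-empty forest invariant under it has three edges, and the stabilizer of this forest induces all permutations of them.
\end{lemma}

\begin{proof}
The group $Aut(\Gamma)$ embeds in $GL_4(\Z)$, so a non-trivial element of odd prime power order has order $3$ or $5$. An automorphism of order $5$ which moved a vertex would move at least $10$ edges, but $\Gamma$ has at most $9$. The graphs with an automorphism of order $3$ are listed in \cite[\S2.2]{GH}. Those in which it can move a vertex are the six above, called $T_0$, $T_1$, $W_3\vee R_1$, $S_0$, $P_1$ and $K_{3,3}$ there. The rest follows by inspection, since a forest has at most five edges.
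\end{proof}

We use the decomposition of the spine into cubes from \cite{HV}. A cube is given by a marked graph $\Gamma$ and a forest $\Phi\subset\Gamma$. Its coordinates are indexed by the edges of $\Phi$ and are permuted by its stabilizer $Aut(\Gamma,\Phi)$. Its faces of codimension one arise by removing an edge from $\Phi$ or by collapsing it. We call an element of $Aut(\Gamma,\Phi)$ odd if it permutes the edges of $\Phi$ by an odd permutation.

For a graph $S$, let $\Lambda(S)$ be the span of the forests in the exterior algebra over $\FF_p$ on the edges of $S$. Let $\iota_e$ be the interior product with the edge $e$, and put $\partial=\sum_e\iota_e$. The coinvariants of the cubical chains of $X_4$ form the complex
$$
\FG=\bigoplus_\Gamma\FG(\Gamma),\qquad \FG(\Gamma)=\Lambda(\Gamma)_{Aut(\Gamma)} .
$$
Its differential is $\partial-\partial'$, where $\partial'[\Gamma,z]=\sum_e[\Gamma/e,\iota_ez]$.

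This complex computes $H_*(Q;\FF_p)$, even for $p=3$. To see this, filter $Q$ by the images of the skeleta. The filtration quotients are wedges of spaces $S^\Phi/Aut(\Gamma,\Phi)$, where $S^\Phi$ is the cube modulo its boundary. By Lemma \ref{six}, the stabilizer acts either through a $2$-group or as $\Sigma_3$ on three coordinates. In the first case the reduced homology of the quotient is given by the coinvariants. In the second case the quotient is contractible and the coinvariants vanish.

\subsection{Dimensions $1$, $2$ and $3$}

Let $\Gamma$ have $m+1$ vertices. Let $S\subset\Gamma$ be the simple graph obtained by deleting the loops and all but one edge from each family of parallel edges. A forest contains at most one edge from each family, so $\FG(\Gamma)=\Lambda(S)_{J_\Gamma}$.

Up to a shift, $\Lambda(S)$ is the augmented chain complex of the independent sets of a matroid. Hence its homology $M(S)$ is concentrated in the top degree $m$ \cite{Bj}. If $S$ has a separating edge, this complex is a cone and $M(S)=0$. Put $Z(\Gamma)=H_m(\FG(\Gamma),\partial)$.

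\begin{lemma}\label{vanish}
$H_s(\FG(\Gamma),\partial)=0$ if $s<m$ and $s\leq3$. If $\Gamma$ is not exceptional, then $Z(\Gamma)=M(S)_{J_\Gamma}$.
\end{lemma}

\begin{proof}
Both claims are clear if $p$ does not divide $|J_\Gamma|$. Otherwise $p=3$ and $\Gamma$ is exceptional. Consider the spectral sequence
$$
E^1_{s,t}=H_t(J_\Gamma;\Lambda_s(S))\Rightarrow H_{s+t-m}(J_\Gamma;M(S)).
$$
By Lemma \ref{six}, the module $\Lambda_1(S)$ is projective and $H_1(J_\Gamma;\FF_3)=H_2(J_\Gamma;\FF_3)=0$. Thus $E^1_{s,t}=0$ for $t>0$ and $s+t\leq2$. It follows that $H_s(\FG(\Gamma),\partial)=E^2_{s,0}=E^\infty_{s,0}$ for $s\leq3$, and this vanishes for $s<m$.
\end{proof}

Let $Z_m$ be the sum of the $Z(\Gamma)$ over the graphs with $m+1$ vertices. Filter $\FG$ by the number of vertices. By the lemma, $H_s(Q;\FF_p)$ is a subquotient of $H_s(Z_*,\partial')$ for $s\leq3$. We have $Z_1=0$, because $S$ is then a single edge.

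For $m=2,3$ we need only consider graphs $S$ without separating edges. We describe $\Gamma$ by listing its edges outside $S$, writing $ii$ for a loop at $i$. Each vertex of valency $2$ in $S$ must meet one of these edges. This leads to the following complete list.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
$S$ & graphs to be considered & graphs with $Z(\Gamma)=0$\\ \hline\hline
triangle $123$ & $\mathsf A_1=(12,12,13)$ & $(12,13,23)$, $(12,12,33)$,\\
 & $\mathsf A_2=(12,13,22)$ & $(12,13,11)$, $(12,33,33)$,\\
 & $\mathsf A_3=(12,11,33)$ & $(11,22,33)$\\ \hline
square $1234$ & $\mathsf B_1=(12,34,11)$ & $(12,12,34)$, $(12,23,34)$,\\
 & $\mathsf B_2=(12,23,44)$ & $(12,33,44)$\\ \hline
square $1234$ with & $\mathsf C_1=(12,14)$, $\mathsf C_2=(12,34)$ & \\
diagonal $13$ & $\mathsf C_3=(12,44)$, $\mathsf C_4=(22,44)$ & \\ \hline
tetrahedron & $\mathsf D_1=(11)$, $\mathsf D_2=(12)$ & \\ \hline
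\end{tabular}
\end{center}

For a circuit with vertices $i_1,\dots,i_l$, write $\cyc{i_1\dots i_l}$ for $\partial$ of the product of its edges. If $S$ is a circuit, this element spans $M(S)$, and a symmetry acts on it by the sign of the permutation of the edges. Each graph in the last column has a reflection of sign $-1$, so $Z(\Gamma)=0$ if it is not exceptional. In the two exceptional ones every maximal tree has an odd automorphism. The same description shows that $Z(\mathsf A_i)$ and $Z(\mathsf B_i)$ have dimension $1$. In particular $\dim Z_2=3$.

The square with a diagonal has $1,5,10,8$ forests with $0,1,2,3$ edges. So $M(S)$ has dimension $2$, with basis $\cyc{123}\wedge\partial(14\wedge43)$ and $\cyc{143}\wedge\partial(12\wedge23)$. The graphs $\mathsf C_1$ and $\mathsf C_2$ have symmetries which exchange these elements up to sign. Hence $Z(\mathsf C_1)$ and $Z(\mathsf C_2)$ have dimension at most $1$.

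For $\mathsf D_1$ and $\mathsf D_2$ we compute in $\FG(\Gamma)$. Every star has an odd automorphism. In $\mathsf D_2$, so has every path with middle edge $12$ or $34$. Thus in degree $3$ the paths $1234$ and $2134$ form a basis of $\FG(\mathsf D_1)$, and the paths $1234$ and $1324$ form a basis of $\FG(\mathsf D_2)$. In both cases the boundary of the path $1234$ contains the non-zero term $12\wedge34$, so $\dim Z(\mathsf D_i)\leq1$. In $\FG(\mathsf D_1)$ the cycle $\cyc{1234}$ has coefficient $\pm2$ on both basis elements, so it spans $Z(\mathsf D_1)$. In $\FG(\mathsf D_2)$ the cycle $\cyc{1324}$ is $\pm4$ times the path $1324$, so it spans $Z(\mathsf D_2)$. The cycle $\cyc{1234}$ vanishes there, because $(12)(34)$ changes its sign.

\begin{lemma}\label{three}
$Z_3/\partial'Z_4$ is spanned by $Z(\mathsf B_1)$, $Z(\mathsf C_1)$ and $Z(\mathsf C_2)$.
\end{lemma}

\begin{proof}
We express each of the other summands, modulo boundaries, in terms of those which precede it in the table.

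\emph{The graph $\mathsf B_2$.} Take the pentagon with additional edges $(12,23,45)$ and the cycle $\cyc{12345}$. Collapsing $45$ gives a generator of $Z(\mathsf B_2)$. Collapsing $12$ or $23$ gives $\mathsf B_1$, and collapsing $34$ or $51$ gives a graph in the last column.

\emph{The graphs $\mathsf C_3$ and $\mathsf C_4$.} Let $S$ be the pentagon with diagonal $13$. Take the additional edges $(12,45)$, respectively $(22,45)$. Collapsing $e=45$ gives $\mathsf C_3$, respectively $\mathsf C_4$. The graph $S-e$ has a separating edge, so the exact sequence
$$
0\to\Lambda(S-e)\to\Lambda(S)\xrightarrow{\ \iota_e\ }\Lambda(S/e)\to0
$$
shows that $\iota_e:M(S)\to M(S/e)$ is onto. Collapsing $34$ or $51$ gives $\mathsf C_2$ or $\mathsf C_1$ in the first case, and $\mathsf C_3$ in the second. After collapsing an edge of the triangle $123$, the simple graph is a square or has a separating edge.

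\emph{The graphs $\mathsf D_1$ and $\mathsf D_2$.} Let $S$ be the tetrahedron with the edge $12$ subdivided by a vertex $5$, and take the additional edge $15$. Collapsing $15$ gives $\mathsf D_1$, and collapsing $52$ gives $\mathsf D_2$. Every other edge of $S$ lies in a triangle, so its collapse does not give a tetrahedron. The cycle $\cyc{15234}$ yields $\pm\cyc{1234}$ on both graphs, which is a generator for $\mathsf D_1$ and zero for $\mathsf D_2$. The cycle $\cyc{1324}\wedge\partial(15\wedge52)$ yields a generator for $\mathsf D_2$.
\end{proof}

Let $a_i=[\mathsf A_i,\cyc{123}]$. Collapsing the four sides of the square in turn, we find
\begin{align*}
\partial'[\mathsf C_1,\cyc{1234}]&=\pm2a_1,\\
\partial'[\mathsf C_2,\cyc{1234}]&=\pm2a_1\pm2a_2,\\
\partial'[\mathsf B_1,\cyc{1234}]&=\pm a_2\pm a_3 .
\end{align*}
The terms in the first two lines add in pairs, because the symmetries $(24)$ of $\mathsf C_1$ and $(13)(24)$ of $\mathsf C_2$ fix $\cyc{1234}$. Thus $Z_3/\partial'Z_4\to Z_2$ is onto. Its source has dimension at most $3$ by Lemma \ref{three}, so it is an isomorphism. Therefore $H_i(Q;\FF_p)=0$ for $i=1,2,3$.

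\subsection{Dimension $5$}

A $5$-cube is given by a trivalent graph $\Gamma$ with a maximal tree $T$. The group $Aut(\Gamma,T)$ is a $2$-group, by Lemma \ref{six} and because $\Gamma$ has no triple edge. Given a $5$-cycle of $\FG$, let $c(\Gamma,T)$ be $|Aut(\Gamma,T)|$ times the coefficient of the oriented cube $(\Gamma,T)$. Put $c(\Gamma,T)=0$ if there is an odd automorphism or a separating edge. Then $c$ is an invariant locally finite cycle on $X_4$, and we must show that $c=0$. The two kinds of $4$-cubes give two relations.

\begin{itemize}
\item[(R1)] If $\Phi\subset\Gamma$ is a forest with four edges, then $\sum_ec(\Gamma,e\wedge\Phi)=0$. The sum is over the edges which complete $\Phi$ to a maximal tree.
\item[(R2)] If $\Gamma'$ has five vertices and $T'$ is a maximal tree, then $\sum_\Gamma c(\Gamma,e\wedge T')=0$. The sum is over the three ways of splitting the vertex of valency $4$ by a new edge $e$.
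\end{itemize}
To apply (R1) at a leaf of $T$ will mean that $\Phi$ is $T$ without the edge at this leaf.

\medskip\noindent\emph{2.3.1\ \ Graphs with a double edge.} Suppose that $T$ contains one of the two parallel edges. Collapse it and apply (R2). The other edge becomes a loop. One splitting has a separating edge, and the other two are exchanged by reversing the loop, which fixes $T'$. Hence $2c(\Gamma,T)=0$. If $T$ contains neither edge, their endpoints are leaves, and (R1) at one of them reduces us to the first case. Only the prism and $K_{3,3}$ remain.

\medskip\noindent\emph{2.3.2\ \ Triangles in the prism.} Suppose that $T$ contains exactly one edge of one of the triangles. Collapse it and apply (R2). The other two edges of the triangle become parallel. One splitting has a double edge. The other two are exchanged by swapping the parallel edges, which fixes $T'$. So $c(\Gamma,T)=0$. If $T$ contains no edge of a triangle, (R1) at one of its vertices gives the same conclusion. Call the three edges between the triangles rungs. We have shown that $c(\Gamma,T)=0$ whenever $T$ contains more than one rung.

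\medskip\noindent\emph{2.3.3\ \ The graph $K_{3,3}$.} Let $\Gamma'$ be the wheel with hub $0$ and rim $1234$. Its three splittings are $K_{3,3}$, a prism $\Gamma_1$ with rungs $e,23,41$, and a prism $\Gamma_2$ with rungs $e,12,34$. Take $T'=\{01,12,23,34\}$. Both prism terms in (R2) vanish by 2.3.2, and the tree in $K_{3,3}$ is a path. Hence $c$ vanishes on Hamiltonian paths in $K_{3,3}$, which form a single orbit.

There are two other types of maximal tree. The tree with two trivalent vertices has an odd automorphism. For the tree with three legs of lengths $2,2,1$, relation (R1) at the end of the short leg expresses $c$ by its values on paths. So $c$ vanishes on $K_{3,3}$.

\medskip\noindent\emph{2.3.4\ \ The remaining trees in the prism.} Let $T$ contain exactly one rung $e$. Write $(\Gamma,T)=(\Gamma_1,e\wedge T')$ as in 2.3.3. Then (R2) gives $c(\Gamma_1,e\wedge T')=-c(\Gamma_2,e\wedge T')$. By 2.3.2 this is zero if $T'$ contains $12$ or $34$. Otherwise $T'$ consists of the four spokes, and (R1) at a leaf reduces us to cases already treated.

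\medskip
Thus $H_5(Q;\FF_p)=0$, and Proposition \ref{sphere} is proved.

\section{The cohomology of $Out(F_4)$}

\subsection{A relation in dimension $3$}

Fix a generator of $H_3(\Z/3;\Z)$. It is invariant under automorphisms of $\Z/3$. So each subgroup $C\subset Out(F_4)$ of order $3$ determines a class $[C]\in H_3(Out(F_4);\Z)$, which depends only on the conjugacy class of $C$.

\begin{proposition}\label{relation}
$[C_R]+[C_{1,1}]+[C_{0,2}]=0$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be the loops of $\Theta_2^{1,1}$, and let $e_1,e_2,e_3$ be the edges from the base of $x$ to that of $y$. For $a,b\in\Z^3$ consider the homotopy equivalence which fixes $x$ and $y$ and sends $e_i$ to $x^{a_i}e_iy^{b_i}$. Its homotopy class depends only on the images of $a$ and $b$ in $L=\Z^3/\Z(1,1,1)$. Together with the rotation of the $e_i$, this gives a homomorphism
$$
(L\times L)\rtimes\Z/3\longrightarrow Out(F_4).
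$$

The Borel construction of $\Z/3$ acting on the $4$-torus $(L\times L)\otimes\mathbb R/\Z$ is a classifying space for the source. The action has nine fixed points. They correspond to the conjugacy classes of sections of the projection to $\Z/3$. The sum of the coordinates identifies $H^1(\Z/3;L)$ with $\Z/3$, so these sections are represented by
$$
\sigma_{j,k}:\quad e_1\mapsto e_2\mapsto e_3\mapsto x^je_1y^k,\qquad j,k\in\{0,\pm1\}.
$$
Translations identify the actions near the nine points and preserve the orientation. Remove small invariant balls around these points and divide by $\Z/3$. The result is a compact oriented $4$-manifold which maps to the classifying space. Its boundary consists of nine equally oriented copies of one lens space. Therefore
\begin{equation}\label{nine}
\sum_{j,k}[\langle\sigma_{j,k}\rangle]=0 .
\end{equation}

We identify the summands. Clearly $\langle\sigma_{0,0}\rangle=C_{1,1}$. Inverting $x$ or $y$ shows that the signs of $j$ and $k$ do not affect the conjugacy class. To realize $j=1$, replace the loop $x$ by a triangle $c_1c_2c_3$, and let an edge $f_i$ run from the initial point of $c_i$ to the base of $y$. Put
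$$
x=c_1c_2c_3,\qquad e_1=f_1,\qquad e_2=c_1f_2,\qquad e_3=c_1c_2f_3 .
$$
Rotating the triangle and moving the base point back along $c_1$ fixes $x$ and gives $e_1\mapsto e_2\mapsto e_3\mapsto xe_1$. The same construction applies to $y$.

If exactly one of $j,k$ is non-zero, we obtain the rotation of the tetrahedron with a loop. Collapsing its invariant tree shows that this group is conjugate to $C_R$. If both are non-zero, we obtain the rotation group $C'$ of the prism. So (\ref{nine}) reads
$$
[C_{1,1}]+4[C_R]+4[C']=0 .
$$

Collapsing the rungs of the prism gives the doubled triangle. So does collapsing a perfect matching of $K_{3,3}$. Hence $C'$ is conjugate to a diagonal subgroup of $\Z/3\times\Z/3\subset G_K$. A factor of this product is in turn conjugate, by the collapse which defines $H$, to a diagonal subgroup of $\Z/3\times\Z/3\subset G_2$. In $H_3(\Sigma_3\wr\Z/2;\Z_{(3)})$ the class of a diagonal is twice that of a factor, by the K\"unneth formula. Thus $[C']=4[C_{0,2}]$. All these classes are annihilated by $3$, and the relation follows.
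\end{proof}

\subsection{The proof of Theorem \ref{main1}}

Write $G=Out(F_4)$. Let $X_s\subset X_4$ be the set of points whose stabilizer has order divisible by $3$, and let $Q_s=X_s/G$. We use two results of \cite[\S3]{GH}. First, $Q_s$ has three components, all contractible. Second, in all dimensions
$$
H^*_G(X_s;\FF_3)\cong H^*(G_R;\FF_3)\times H^*(G_{1,1};\FF_3)\times H^*(G_2*_HG_K;\FF_3).
$$
In positive dimensions this is $H^*(\Pi;\FF_3)$. By \cite[Proposition 3.3]{GH} it is detected on the four finite groups and vanishes in dimensions $1$ and $2$. By the same result, restriction to $C_R$, $C_{1,1}$ and $C_{0,2}$ identifies it with $\FF_3^3$ in dimension $3$.

With coefficients in $\FF_3$ we have the exact sequence
$$
\cdots\to H^i(Q,Q_s)\to H^i(G)\to H^i_G(X_s)\to H^{i+1}(Q,Q_s)\to\cdots .
$$
By Proposition \ref{sphere}, the only non-zero relative groups are $H^1(Q,Q_s)\cong\FF_3^2$ and $H^4(Q,Q_s)\cong\FF_3$. The first is the image of $H^0_G(X_s)$. This proves the theorem for $i\neq3,4$, and leaves the exact sequence
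$$
0\to H^3(G)\to H^3(\Pi)\to\FF_3\to H^4(G)\to H^4(\Pi)\to0 .
$$
By Proposition \ref{relation}, the image of $H^3(G)$ lies in the plane described in the theorem. It therefore equals this plane, the map to $\FF_3$ is onto, and $H^4(G)\cong H^4(\Pi)$. \hfill$\square$

\subsection{The proof of Corollary \ref{integral}}

For $p>5$ we have $H^*(G;\Z_{(p)})\cong H^*(Q;\Z_{(p)})$. The $5$-singular locus is the single orbit of vertices of type $\Theta_4$, with stabilizer $\Sigma_5\times\Z/2$. The analogous exact sequence shows that $H^*(G;\Z_{(5)})$ is $H^*(S^4;\Z_{(5)})$ with an additional $\Z/5$ in each positive dimension divisible by $8$.

At the prime $3$ we first show that all torsion has order $3$. The finite groups in $\Pi$ have elementary abelian Sylow $3$-subgroups, so their $\Z_{(3)}$-cohomology is annihilated by $3$ in positive dimensions. Restriction from $G_K$ to $H$ is onto mod $3$ \cite[\S3.5]{GH}. Applying the integral Bockstein shows that it is onto with coefficients in $\Z_{(3)}$. By the Mayer--Vietoris sequence, $H^i(\Pi;\Z_{(3)})$ is annihilated by $3$ for $i>0$.

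By Theorem \ref{main1}, the relative $\Z_{(3)}$-homology of $\Pi\to G$ is one copy of $\Z_{(3)}$ in dimension $4$. So $H_3(\Pi;\Z_{(3)})$ maps onto $H_3(G;\Z_{(3)})$, and $H^i(G;\Z_{(3)})\cong H^i(\Pi;\Z_{(3)})$ for $i\geq5$. This proves the claim about torsion.

Let $\tau_i$ be the number of summands $\Z/3$ in $H^i(G;\Z_{(3)})$. The coefficient of $t^i$ in (\ref{series}) is $\dim H^i(G;\QQ)+\tau_i+\tau_{i+1}$. For $k\geq1$ it equals $0$ if $i=4k-3$, equals $2[\frac{k-1}2]$ if $i=4k-2$, and equals $2[\frac k2]+3$ if $i=4k$. These values determine all $\tau_i$ and give the stated groups. \hfill$\square$

\section{Elementary abelian $p$-subgroups in $Out(F_n)$}

From now on $n\geq2(p-1)$ and $(p,n)\neq(3,4)$.

\subsection{Reduced graphs and their characters}

Every finite subgroup $E\subset Out(F_n)$ is realized by an action on a marked graph $\Gamma$ \cite{Cu,Z}, and it acts faithfully on $H_1(F_n;\QQ)$ \cite{BT}. By collapsing invariant forests we can arrange that $\Gamma$ is \emph{reduced}, that is, has no non-empty invariant forest.

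If two marked graphs realize $E$, the change of marking is homotopic to an $E$-equivariant map. Indeed, the preimage of $E$ in $Aut(F_n)$ acts on both universal covers with finite stabilizers, and the fixed set of a finite group on a tree is contractible. We use two consequences. Every element of $C(E)$ is represented by an equivariant map $\Gamma\to\Gamma$. A $\Theta$-subgroup fixes a vertex in every graph which realizes it.

Now let $E$ be an elementary abelian $p$-group. It reverses no edge, since $p$ is odd. Each vertex $v$ and edge $e$ of $\Gamma/E$ has a well-defined stabilizer $E_v$ or $E_e$. For a subgroup $E'\subset E$, let $E'^\perp\subset E^*=Hom(E,\Z/p)$ be its annihilator.

Choose a root $v_0$ and a maximal tree in $\Gamma/E$. For an edge $e$ put $U_e=E_e^\perp$ and $j(e)=\dim U_e$. If $e$ lies in the tree and $v$ is its endpoint farther from $v_0$, put $W_e=U_e\setminus E_v^\perp$. Otherwise put $W_e=U_e$. Regard the elements of $E^*$ as complex characters. The cellular chain complex of $\Gamma$ shows that each $\chi\notin E_{v_0}^\perp$ occurs in $H_1(\Gamma;\mathbb C)$ with multiplicity
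\begin{equation}\label{mult}
\#\{e:\chi\in W_e\},
\end{equation}
and that
\begin{equation}\label{euler}
n-1+[E:E_{v_0}]=\sum_e|W_e| .
\end{equation}
If $\Gamma$ is reduced and $e$ is not a loop of $\Gamma/E$, then $E_e$ is a proper subgroup of the stabilizers of both endpoints. So for reduced $\Gamma$ we have
\begin{equation}\label{cost}
|W_e|\geq p^{\,j(e)-1}(p-1)\qquad\text{whenever }j(e)\geq1 .
\end{equation}

\subsection{Commuting $\Theta$-subgroups}

We prove the existence of $D$ in Proposition \ref{groups}(a). Uniqueness is shown in Section 5.

A $\Theta$-subgroup $B$ acts on $H_1(F_n;\QQ)$ with exactly one non-trivial irreducible summand $H_B$, of dimension $p-1$. Let $B_1,\dots,B_k$ be distinct commuting $\Theta$-subgroups, and let $E$ be the group they generate. Then $E$ preserves each $H_{B_i}$ and acts on it through a character $\chi_i\in E^*$. If $H_{B_i}=H_{B_j}$, then $B_i$ and $B_j$ have the same image in $GL_n(\QQ)$, so $i=j$. For $i\neq j$ the two summands thus meet trivially, and $B_j$ acts trivially on $H_{B_i}$. Therefore $E=B_1\times\dots\times B_k$, and the $\chi_i$ form a dual basis. The non-trivial characters in $H_1(F_n;\mathbb C)$ are the non-zero multiples of the $\chi_i$, each with multiplicity one.

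We claim that $E$ fixes a vertex of any graph which realizes it. By induction on $k$ we can choose a root fixed by $E'=B_1\times\dots\times B_{k-1}$. Follow the tree from the root to a vertex fixed by $B_k$. On the way there is an edge $e$, with far endpoint $v$, such that $E_e\subset E'$ and $E_v\not\subset E'$.

Suppose that $E$ has no fixed vertex. Then $E_e\neq E'$, so some non-zero $\chi'$ in the span of $\chi_1,\dots,\chi_{k-1}$ vanishes on $E_e$. All the characters $\chi'+a\chi_k$ lie in $U_e$, none lies in $E_{v_0}^\perp$, and at most one lies in $E_v^\perp$. Since $p\geq3$, formula (\ref{mult}) shows that one with $a\neq0$ occurs in $H_1(F_n;\mathbb C)$. It is not a multiple of any $\chi_i$. This contradiction proves the claim.

Now take $\Gamma$ reduced, with a fixed root. By (\ref{mult}), every non-zero element of $W_e$ is a multiple of some $\chi_i$. As the $\chi_i$ are independent, these elements lie on at most $j(e)$ lines. If $j(e)\geq2$, however, they fill at least $p^{\,j(e)-1}>j(e)$ lines. So $j(e)\leq1$ for all $e$. Since $\Gamma$ is reduced, it follows that all vertices are fixed and that all fixed edges are loops. By (\ref{mult}) there are exactly $k$ orbits of moving edges, with stabilizers $\ker\chi_i$. Thus $\Gamma=\Gamma_D$ for a diagram $D$, and the $B_i$ are the factors of $E_D$.

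\subsection{Subgroups of large rank}

Call an edge $e$ of $\Gamma/E$ \emph{isolated} if $j(e)=1$, its endpoints are fixed by $E$, and no other edge of $\Gamma/E$ has stabilizer contained in $E_e$. The next two lemmas prove Proposition \ref{groups}(c).

\begin{lemma}
If there is an isolated edge, then the centre of $C(E)$ contains a $\Theta$-subgroup.
\end{lemma}

\begin{proof}
Let $O\subset\Gamma$ be the union of the $p$ open edges over the isolated edge $e$, and choose $g\in E\setminus E_e$. Let $b$ be the automorphism of $\Gamma$ which equals $g$ on $O$ and is the identity elsewhere. It commutes with $E$. Collapsing a maximal forest of $\Gamma\setminus O$ shows that it generates a $\Theta$-subgroup.

The set $O$ consists exactly of the points whose stabilizer is contained in $E_e$. An equivariant map $f:\Gamma\to\Gamma$ therefore preserves $\Gamma\setminus O$, and commutes with $b$ there. If $\xi\in O$, then $f(\xi)$ lies in $O$ or is fixed by $E$. In both cases $bf(\xi)=gf(\xi)=f(g\xi)=f(b\xi)$. Hence $b$ commutes with $C(E)$.
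\end{proof}

\begin{lemma}
If $\Gamma$ is reduced and has no isolated edge, then $E$ has rank at most $d$.
\end{lemma}

\begin{proof}
Put $\mu=2(p-1)$ if $p>3$, and $\mu=3$ if $p=3$. Then $d=[n/\mu]\geq1$, and $p^{\,j-1}(p-1)\geq\mu j$ for $j\geq2$. The action is faithful, so the spaces $U_e$ span $E^*$.

Suppose first that there is a fixed vertex, and take it as the root. For each $e$ with $j(e)=1$ there is another edge $e'$ with $U_e\subset U_{e'}$. If the endpoints of $e$ are fixed, this holds because $e$ is not isolated. If an endpoint $v$ is not fixed, then $E_v=E_e$, so $e$ is a loop of $\Gamma/E$, and we take for $e'$ the tree edge leading to $v$. Hence each line $U_e$ lies in some $U_{e'}$ with $j(e')\geq2$ or is shared by at least two edges. By (\ref{euler}) and (\ref{cost}),
$$
\operatorname{rank}E\leq\sum_{j(e)\geq2}j(e)+\tfrac12\#\{e:j(e)=1\}\leq\frac1\mu\sum_e|W_e|=\frac n\mu .
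$$

Now suppose that there is no fixed vertex. Choose the root so that $[E:E_{v_0}]=p^i$ is minimal, and write $\operatorname{rank}E=i+h$. Here $i\geq1$, and $n\equiv1\bmod p^i$. If $h=0$, then either $i=1\leq d$, or $i\geq2$ and $n>p^i\geq\mu i$.

Let $h\geq1$. Order the edges so that each meets $v_0$ or an earlier edge. Starting with $E_{v_0}^\perp$, add the spaces $U_e$ one at a time. Each meets the preceding sum in dimension at least $i$, so $h\leq\sum_e(j(e)-i)$. By (\ref{cost}) we have $|W_e|\geq p^i(p-1)(j(e)-i)$. Now (\ref{euler}) gives
$$
n\geq1+p^i\big((p-1)h-1\big).
$$
The right hand side grows by at least $\mu$ when $i$ or $h$ increases by one. It is at least $\mu(i+h)$ for $p>3$ and $(i,h)=(1,1)$, and for $p=3$ and $(i,h)=(1,2)$ or $(2,1)$. The only case left is $p=3$, $i=h=1$. There $n\equiv1\bmod3$ and $n\neq4$, so $n\geq7$ and $d\geq2$.
\end{proof}

\section{Normalizers of the groups $E_D$}

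Here we follow the method of \cite[\S5]{GH} and \cite{J1}, which rests on the work of Krsti\'c \cite{K}. Let a finite subgroup $E$ be realized on a reduced graph. Let $e_1,e_2$ be oriented edges with the same terminal vertex, such that $E_{e_1}\subset E_{e_2}$ and $e_2$ lies in neither the orbit of $e_1$ nor that of its reverse. The associated Nielsen transformation slides the orbit of $e_1$ along that of $e_2$. It induces an equivariant isomorphism of fundamental groupoids. We need the following results \cite[Theorem 2, Corollary 2, Propositions 2 and 4]{K}.

\begin{itemize}
\item[(K1)] Two reduced graphs which realize $E$ are related by Nielsen transformations followed by an equivariant isomorphism.
\item[(K2)] The group $C(E)$ is the group of equivariant automorphisms of the fundamental groupoid modulo the inner ones. Each such automorphism is a product of Nielsen transformations and an equivariant graph isomorphism.
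\end{itemize}

The graph $\Gamma_D$ is reduced, and the stabilizers of its $k$ orbits of moving edges are distinct hyperplanes of $E_D$. So in every Nielsen transformation $e_2$ is a fixed loop, and the graph does not change. By (K1), an isomorphism $E_D\to E_{D'}$ given by conjugation is induced by an isomorphism $\Gamma_D\to\Gamma_{D'}$. This induces an isomorphism $D\cong D'$, which completes the proof of Proposition \ref{groups}(a). It also shows that $N(E_D)$ is generated by $C(E_D)$ and the normalizer of $E_D$ in $Aut(\Gamma_D)$.

The group
$$
\Omega=\prod_v\big(F_{g(v)}^{\,s(v)}\rtimes Aut(F_{g(v)})\big)
$$
acts on the fundamental groupoid of $\Gamma_D$. The factor $Aut(F_{g(v)})$ acts on the rose at $v$. The copy of $F_{g(v)}$ belonging to a half-edge of $D$ at $v$ attaches a word in the leaves of this rose to the corresponding end of each of the $p$ edges above it. The group $\Omega$ contains all Nielsen transformations and all symmetries of the roses. It commutes with the group $N_\Sigma^{\,k}$ acting on the families of parallel edges. Both groups are normalized by $Aut(D)$, which acts so as to preserve a numbering of each family.

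Comparing the reduced words assigned to the edges shows that $(N_\Sigma^{\,k}\times\Omega)\rtimes Aut(D)$ acts faithfully on the groupoid. By (K2) and the preceding discussion, this group maps onto $N(E_D)$, and the kernel consists of the equivariant inner automorphisms.

An inner automorphism is given by one path at each vertex. These paths are unique because $F_n$ has trivial centre. In the equivariant case they are therefore fixed by $E_D$, and lie in the roses. So the kernel is a subgroup $\prod_vF_{g(v)}$ of $\Omega$. Each coset of it in $\Omega$ has a unique representative with trivial word at one chosen half-edge at every vertex. This identifies the quotient of $\Omega$ with $\prod_vA_{g(v),s(v)}$, and proves Proposition \ref{groups}(b).

\section{Evaluation of the complex $\CC$}

In this section coefficients lie in an algebraic closure $\mathbf k$ of $\FF_p$. This does not affect Poincar\'e series. Cohomology classes need not be homogeneous.

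\subsection{A localization lemma}

Let $\bar G$ be a finite group and $R=H^{ev}(\bar G)$. For an elementary abelian $p$-subgroup $\bar E$, the ring $H^*(\bar E)$ modulo nilpotents is the ring of polynomial functions on $V_{\bar E}=\bar E\otimes\mathbf k$. Let $V_{\bar E}^+$ be the complement of the subspaces given by proper subgroups.

We use Quillen's stratification theorem \cite{Q} in the following form. Every maximal ideal of $R$ is the image of a point of some $V_{\bar E}^+$. If $q\in V_{\bar E}^+$ and $q'\in V_{\bar E'}$ have the same image, then an element of $\bar G$ conjugates $\bar E$ into $\bar E'$ and carries $q$ to $q'$.

If $u$ is an equivariant cohomology class and $y$ is a point fixed by $\bar E$, we write $u(y,q)$ for the value at $q$ of the restriction of $u$ to $H^*_{\bar E}(\{y\})$. The next lemma is a form of the standard localization and transfer argument; compare \cite{Q,Be}.

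\begin{lemma}\label{local}
Let $\bar C$ be the centralizer of $\bar E$ in $\bar G$, let $q\in V_{\bar E}^+$ and let $N\geq0$. There are an element $\rho\in R$ with $\rho(q)=1$ and linear maps
$$
\tau:H^*_{\bar C}(Y^{\bar E})\to H^*_{\bar G}(Y),
$$
natural in $\bar G$-CW-complexes $Y$ of dimension at most $N$, such that
$$
\tau(\operatorname{res}u)=\rho u\qquad\text{and}\qquad(\tau w)(y,q)=w(y,q)\quad\text{for }y\in Y^{\bar E}.
$$
\end{lemma}

\begin{proof}
The group $N_{\bar G}(\bar E)/\bar C$ acts freely on $V_{\bar E}^+$. By the stratification theorem for $\bar C$, we can choose $x\in H^{ev}(\bar C)$ with the following properties: $x(q)=1$; $x$ vanishes at the other points of the orbit of $q$; and $x$ vanishes on $V_{\bar E'}$ for every elementary abelian $\bar E'\subset\bar C$ which does not contain $\bar E$.

Then $x$ is nilpotent on every subgroup of $\bar C$ which does not contain $\bar E$. Filtering by skeleta shows that a power of $x$, depending only on $N$, annihilates $H^*_{\bar C}(Y,Y^{\bar E})$. Replace $x$ by this power. Now $x$ annihilates the kernel and the cokernel of $H^*_{\bar C}(Y)\to H^*_{\bar C}(Y^{\bar E})$.

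Given $w$, choose $\tilde w\in H^*_{\bar C}(Y)$ which restricts to $xw$. The class $x\tilde w$ is independent of this choice, and hence natural. Put
$$
\tau w=\operatorname{tr}_{\bar C}^{\bar G}(x\tilde w),\qquad\rho=\operatorname{tr}_{\bar C}^{\bar G}(x^2).
$$
The first identity is Frobenius reciprocity.

For the second, apply the double coset formula. Transfers from proper subgroups of $\bar E$ are zero, so only the terms with $g^{-1}\bar Eg\subset\bar C$ remain. The value of such a term at $q$ contains the factor $x(g^{-1}q)$, which vanishes unless $g\in\bar C$. The term with $g=1$ gives $w(y,q)$. Taking for $Y$ a point and $w=1$ shows that $\rho(q)=1$.
\end{proof}

\subsection{The proof of Theorem \ref{main2}(a)}

Let $G=Out(F_n)$, let $G'$ be a torsion-free normal subgroup of finite index, and put
$$
\bar G=G/G',\qquad Y_k=(S_k\times X_n)/G' .
$$
The $Y_k$ are $\bar G$-complexes of dimension $2n-3$. Since $X_n$ is contractible, $H^*_{\bar G}(Y_k)=H^*_G(S_k)$. Thus $\CC^k$ is the space of alternating classes in $H^*_{\bar G}(Y_k)$, and $\delta$ is induced by omitting entries of tuples.

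By Proposition \ref{groups}(a), $S_k$ has finitely many orbits. For $k\geq1$, each stabilizer has finite index in some $N(E_D)$. So it acts cocompactly on $X_n^{E_D}$, which is contractible \cite{KV}. By the finiteness theorem of \cite{Q}, each $\CC^k$ is a finitely generated $R$-module. It therefore suffices to prove the following: if $\bar E$ has rank greater than $d$ and $q\in V_{\bar E}^+$, then the element $\rho$ of Lemma \ref{local} annihilates the cohomology of $\CC$.

Call a subgroup of $G$ a lift if it maps isomorphically onto $\bar E$. Suppose that the class of $(s,\xi)\in S_k\times X_n$ lies in $Y_k^{\bar E}$. As $G'$ acts freely on $X_n$, there is a unique lift $E_\xi$ which fixes $\xi$. It is locally constant in $\xi$, and it also fixes $s$. Being a $p$-group, it centralizes every entry of $s$.

The preimage $\hat C\subset G$ of $\bar C$ permutes the lifts, and the stabilizer of a lift $E$ is $C(E)$. By Proposition \ref{groups}(c), we can therefore choose $\hat C$-equivariantly, for each lift $E$, a $\Theta$-subgroup $B(E)$ in the centre of $C(E)$. Then $B(E_\xi)$ commutes with the entries of $s$. We obtain $\bar C$-equivariant maps
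$$
h:Y_k^{\bar E}\to Y_{k+1}^{\bar E},\qquad(s,\xi)\mapsto\big((B(E_\xi),s),\xi\big),\qquad k\geq0 .
$$
The map $h^*$ preserves alternating classes and satisfies $\delta h^*+h^*\delta=\mathrm{id}$. For a cocycle $u\in\CC^k$ it follows that
$$
\rho u=\tau(\operatorname{res}u)=\delta(\tau h^*\operatorname{res}u),
$$
where the right hand side is zero if $k=0$. The class $\tau h^*\operatorname{res}u$ is alternating because $\tau$ is natural. So $\rho u$ is a coboundary in $\CC$.

The cohomology of $\CC$ is thus supported on the images of the spaces $V_{\bar E}$ of dimension at most $d$. The statement about Poincar\'e series follows by taking Euler characteristics. \hfill$\square$

\subsection{The proof of Theorem \ref{main2}(b)}

Let $p>3$, and write $n=2d(p-1)+m$ with $0\leq m\leq2p-3$. Let $T$ be the star with centre $o$ and leaves $a_1,b_1,\dots,a_d,b_d$. Give its vertices weights at most $p-2$ with sum $m$. If $d=1$, then $m\geq1$, and we can and do arrange that $g(o)\neq g(a_1)$. The groups $A_{g,s}$ have no $p$-torsion for $g\leq p-2$. So by Proposition \ref{groups}(b), every element of order $p$ in $C(E_T)$ lies in $E_T$.

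We form a graph of rank $n$ from the vertices of $T$ and their roses. For each $i$ we add $p$ new vertices and join each of them to $o$, $a_i$ and $b_i$. Let $E=(\Z/p)^d$ act by rotating these $d$ copies of $K_{p,3}$. The non-trivial part of $H_1(F_n;\QQ)$ is the sum of $d$ isotypic components $H^{(1)},\dots,H^{(d)}$, each of dimension $2(p-1)$. If a $\Theta$-subgroup $B$ centralizes $E$, we say that it has type $i$ if $H_B\subset H^{(i)}$.

\medskip\noindent\emph{A cocycle.} We define an alternating $C(E)$-invariant function $c$ on the fixed set $S_d^E$. Put $c(B_1,\dots,B_d)=1$ if each $B_i$ has type $i$ and $EB_1\cdots B_d$ is conjugate to $E_T$. Let $c$ vanish on all tuples which are not permutations of such a tuple.

We check that $\delta c=0$. It is enough to consider a tuple $(B_0,B_1,\dots,B_d)\in S_{d+1}^E$ with distinct entries, where $(B_1,\dots,B_d)$ is of the kind just described. Put $E'=EB_1\cdots B_d$. The group $B_0$ centralizes $E'$, so it lies in $E'$. Since it has only one non-trivial summand in homology, it is one of the $2d$ factors.

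There are two factors of each type, and $E$ is a product of diagonal subgroups of these $d$ pairs. So $B_0$ is the partner of some $B_i$, and replacing $B_i$ by $B_0$ does not change $E'$. Exactly two terms of $\delta c$ are then non-zero, namely those which omit $B_0$ or $B_i$, and they cancel.

\medskip\noindent\emph{A cycle.} In the $i$-th copy of $K_{p,3}$, collapse either the $p$ edges at $o$ or those at $a_i$. Both collapses are homotopy equivalences onto $\Theta_{p-1}\vee\Theta_{p-1}$ relative to $\{o,a_i,b_i\}$. Let $B_i^0$ and $B_i^1$ be the $\Theta$-subgroups obtained in these two ways by rotating one copy of $\Theta_{p-1}$. They commute with $E$. They are supported in the $i$-th copy of $K_{p,3}$, so they also commute with $B_j^0$ and $B_j^1$ for $j\neq i$.

For $\epsilon\in\{0,1\}^d$ put $s_\epsilon=(B_1^{\epsilon_1},\dots,B_d^{\epsilon_d})\in S_d^E$. The chain $\sum_\epsilon(-1)^{|\epsilon|}s_\epsilon$ has boundary zero. The group generated by $E$ and the entries of $s_\epsilon$ is $E_{T_\epsilon}$. Here $T_\epsilon$ is obtained from $T$ by replacing the edge $ob_i$ by $a_ib_i$ whenever $\epsilon_i=1$.

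If $\epsilon\neq0$, then $T_\epsilon$ is not isomorphic to $T$. For $d\geq2$ it is not a star, and for $d=1$ its centre has a different weight. Hence
$$
\sum_\epsilon(-1)^{|\epsilon|}c(s_\epsilon)=1 .
$$

\medskip\noindent\emph{Conclusion.} Let $\bar E$ be the image of $E$ in $\bar G$, and let $q\in V_{\bar E}^+$. Define $\hat c\in H^0_{\bar C}(Y_d^{\bar E})$ by $\hat c(s,\xi)=c(g^{-1}sg)$ if $E_\xi=gEg^{-1}$ with $g\in\hat C$, and by zero if there is no such $g$. This is a well-defined alternating cocycle. Hence $\tau\hat c$ is a cocycle in $\CC^d$.

Choose $\xi\in X_n^E$, and let $y_\epsilon\in Y_d^{\bar E}$ be the class of $(s_\epsilon,\xi)$. The linear form
$$
\lambda(u)=\sum_\epsilon(-1)^{|\epsilon|}u(y_\epsilon,q)
$$
on $\CC^d$ vanishes on coboundaries and satisfies $\lambda(xu)=x(q)\lambda(u)$ for $x\in R$. By Lemma \ref{local} we have $\lambda(\tau\hat c)=1$. So the image of $q$ lies in the support of the cohomology of $\CC$ at $\CC^d$. This holds for all $q\in V_{\bar E}^+$, so the support has dimension at least $d$. By part (a) its dimension is exactly $d$. \hfill$\square$

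\begin{thebibliography}{CHKV}

\bibitem[AP]{AP} N. Andrew and I. Patchkoria, On the Farrell--Tate $K$-theory of $Out(F_n)$, arXiv:2505.21803.

\bibitem[BT]{BT} G. Baumslag and T. Taylor, The centre of groups with one defining relator, Math. Ann. 175 (1968), 315--319.

\bibitem[Be]{Be} D. J. Benson, The image of the transfer map, Arch. Math. 61 (1993), 7--11.

\bibitem[Bj]{Bj} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in: Matroid applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem[Br]{Br} T. Brady, The integral cohomology of $Out_+(F_3)$, J. Pure Appl. Algebra 87 (1993), 123--167.

\bibitem[Ch]{Ch} Y. Q. Chen, Farrell cohomology of automorphism groups of free groups of finite rank, Ph.D. thesis, Ohio State University.

\bibitem[CHKV]{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, Assembling homology classes in automorphism groups of free groups, Comment. Math. Helv. 91 (2016), 751--806.

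\bibitem[CoV]{CoV} J. Conant and K. Vogtmann, Morita classes in the homology of $Aut(F_n)$ vanish after one stabilization, Groups Geom. Dyn. 2 (2008), 121--138.

\bibitem[Cu]{Cu} M. Culler, Finite groups of outer automorphisms of a free group, Contemp. Math. 33 (1984), 197--207.

\bibitem[CV]{CV} M. Culler and K. Vogtmann, Moduli of graphs and automorphisms of free groups, Invent. Math. 84 (1986), 91--119.

\bibitem[Ga]{Ga} S. Galatius, Stable homology of automorphism groups of free groups, Ann. of Math. 173 (2011), 705--768.

\bibitem[GH]{GH} H. Glover and H.-W. Henn, On the mod-$p$ cohomology of $Out(F_{2(p-1)})$, arXiv:0811.0236.

\bibitem[GM]{GM} H. Glover and G. Mislin, On the $p$-primary cohomology of $Out(F_n)$ in the $p$-rank one case, J. Pure Appl. Algebra 153 (2000), 45--63.

\bibitem[GMV]{GMV} H. Glover, G. Mislin and S. N. Voon, The $p$-primary Farrell cohomology of $Out(F_{p-1})$, London Math. Soc. Lecture Note Ser. 252 (1998), 161--169.

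\bibitem[GVW]{GVW} M. Grego, T. V\'{\i}tek and T. Willwacher, The homology of $Out(F_8)$ and $Aut(F_7)$, arXiv:2609.30872.

\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, Rational homology of $Aut(F_n)$, Math. Res. Lett. 5 (1998), 759--780.

\bibitem[He]{He} H.-W. Henn, Centralizers of elementary abelian $p$-subgroups and mod-$p$ cohomology of profinite groups, Duke Math. J. 91 (1998), 561--585.

\bibitem[J1]{J1} C. A. Jensen, Cohomology of $Aut(F_n)$ in the $p$-rank two case, J. Pure Appl. Algebra 158 (2001), 41--81.

\bibitem[J2]{J2} C. A. Jensen, Stable rational cohomology of automorphism groups of free groups and the integral cohomology of moduli spaces of graphs, Publ. Mat. 46 (2002), 97--118.

\bibitem[K]{K} S. Krsti\'c, Actions of finite groups on graphs and related automorphisms of free groups, J. Algebra 124 (1989), 119--138.

\bibitem[KV]{KV} S. Krsti\'c and K. Vogtmann, Equivariant outer space and automorphisms of free-by-finite groups, Comment. Math. Helv. 68 (1993), 216--262.

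\bibitem[O]{O} R. Ohashi, The rational homology group of $Out(F_n)$ for $n\leq6$, Experiment. Math. 17 (2008), 167--179.

\bibitem[Q]{Q} D. Quillen, The spectrum of an equivariant cohomology ring I, II, Ann. of Math. 94 (1971), 549--602.

\bibitem[Z]{Z} B. Zimmermann, \"Uber Hom\"oomorphismen $n$-dimensionaler Henkelk\"orper und endliche Erweiterungen von Schottky-Gruppen, Comment. Math. Helv. 56 (1981), 474--486.

\end{thebibliography}

\end{document}
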